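\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\large\bf Non--Hyperbolic Fixed Points:\\
the Exact Range of the Eigenvalue Criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

{\bf Abstract.} Suppose that the Jacobian of a map of $\R^N$ has spectral
radius less than one at all points near a non--hyperbolic fixed point, other
than the point itself. We determine exactly which spectra at the fixed point
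then force asymptotic stability, in every dimension, for both analytic and
smooth maps. As an application we decide the stability of the $n$--polypous
for every value of its parameter.

\section{Introduction}

The stability of a non--hyperbolic fixed point depends on the nonlinear terms.
It is usually decided by computing coefficients of a normal form [1,2] or, for
degenerate planar points, by studying an associated vector field [3].
Morandi Cecchi and Salasnich [4] proposed a criterion which needs neither.
Their Theorem 3.3 states that a planar fixed point with two eigenvalues of
modulus one is an attractor if the eigenvalues at all the other nearby points
have modulus less than one. Their Theorem 3.6 turns this into a test on the
determinant. The proof assumes a symmetric Jacobian, which excludes non--real
eigenvalues. We shall see that without this assumption both statements have
counterexamples.

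The closest later work concerns the Markus--Yamabe problem. In its discrete
form [5] the eigenvalue condition is imposed at the fixed point too, so local
stability is automatic and the question is global. For vector fields, Pires
and Rabanal [6] study planar fields whose Jacobian is Hurwitz almost
everywhere, and Casta\~neda and Rebollo--Perdomo [7] construct Hurwitz fields
on $\R^3$ with periodic orbits. Ortega [8] relates asymptotic stability to the
topological degree for planar maps which contract area also at the fixed
point. These results do not decide the criterion of [4], and to our knowledge
its range of validity was not known even in the plane.

In this paper we find that range for every $N$, with no symmetry or
non--degeneracy assumption. The answer, Theorem \ref{main}, is summarized in
the following table.

\begin{center}
\begin{tabular}{p{7.6cm}|c|c}
Eigenvalues of modulus one at the fixed point & analytic & $C^2,\dots,C^\infty$\\
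\hline
real and simple, any $N$ & true & true\\
$N=2$: double $1$, double $-1$, or not roots of unity & true & false\\
all the other cases & false & false
\end{tabular}
\end{center}

In the last row the counterexamples are polynomial. Section 3 contains the
positive results and Section 4 the counterexamples. In Section 5 we complete
the local analysis of the family studied in [4].

\section{Non--hyperbolic points and the eigenvalue condition}

All maps are defined near the origin of $\R^N$ and fix it. We write $\rho$ for
the spectral radius. The symbols $O$ and $o$ refer to the limit at the origin,
and $c,C$ are positive constants.

\begin{definition}
The origin is {\it stable} if for every neighbourhood $U$ of it the forward
orbits starting close enough to it remain in $U$. It is an {\it attractor} if
all the orbits starting in some neighbourhood converge to it. It is a
{\it sink}, or asymptotically stable, if it is a stable attractor. It is a
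{\it source} if it is a sink for the local inverse.
\end{definition}

\begin{definition}
A {\it critical spectrum} is a list $\Sigma$ of $N$ complex numbers, with
multiplicities, which is invariant under conjugation and has maximum modulus
one. A map $f$ {\it has spectrum} $\Sigma$ if these are the eigenvalues of
$Df(0)$.
\end{definition}

\begin{definition}
A map $f$ satisfies {\it condition} (E) if $\rho(Df(p))<1$ for all $p\ne0$ in
a neighbourhood of the origin.
\end{definition}

\begin{definition}
The origin is {\it locally maximal} if some neighbourhood of it contains no
other full orbit. If it is an isolated fixed point, its {\it index} $i(f)$ is
the local degree of $\id-f$.
\end{definition}

We shall use three known theorems.

\begin{theorem}[Centre manifold, {[9, Section 2.8]}]\label{cm}
Let $f$ be $C^2$ with $\rho(Df(0))=1$. There is a locally invariant $C^2$
manifold tangent to the generalized eigenspace of the eigenvalues of modulus
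one. If the origin is a sink for the restriction of $f$ to it, then it is a
sink for $f$.
\end{theorem}

\begin{theorem}[\L ojasiewicz, see {[10, Section 6]}]\label{loj}
Let $B$ be a closed ball centred at the origin and $K$ a point or a closed
disc. If $\varphi(p,\eta)$ is a real analytic map near $B\times K$, and its
zeros in $B\times K$ all have $p=0$, then $|\varphi(p,\eta)|\ge c|p|^k$ on
$B\times K$ for some $k$.
\end{theorem}

\begin{theorem}[Le Calvez and Yoccoz {[11]}]\label{ly}
Let $F$ be an orientation preserving local homeomorphism of the plane. If the
origin is locally maximal and is neither a sink nor a source, there are
integers $q,r\ge1$ such that $i(F^n)=1-rq$ when $q$ divides $n$, and
$i(F^n)=1$ otherwise.
\end{theorem}

Our question can now be stated: for which critical spectra does (E) imply that
the origin is a sink?

\section{Stability theorems for non--hyperbolic fixed points}

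We begin with the case in which the eigenvalues of modulus one are real and
simple. The Taylor series may carry no information here, so we construct a
Lyapunov function.

\begin{lemma}\label{lyap}
Let $g$ be a $C^1$ map of the plane $(m,t)$ with $Dg(0)=\diag(1,-1)$, and put
$Y=(Y_1,Y_2)=g^2-\id$. Let $\phi$ be a strictly increasing $C^1$ function with
$\phi(0)=\phi'(0)=0$, and put $n=|\phi(m)|+|t|$. Suppose that near the origin
\begin{align}
g(m,t)&=(m-2\phi(m),\,-t)+o(n),\label{a}\\
Y_2&<Ct\,|Y|\qquad\text{if } t\ge|\phi(m)|/4,\ (m,t)\ne0.\label{b}
\end{align}
Then the origin is a sink.
\end{lemma}

\begin{proof}
Let $K=3C$ and $\psi(m)=|\phi(m)|e^{2K|m|}$. By (\ref{a}) and $\phi'(0)=0$,
the values of $\psi$ at $p=(m,t)$, $g(p)$ and $g^2(p)$ are all
$|\phi(m)|+o(n)$, and
\begin{equation}\label{Y}
Y=(-4\phi(m),0)+o(n).
\end{equation}
From (\ref{b}) and (\ref{Y}) we have $Y\ne0$ for $t>0$, so $\nu=Y_1/|Y|$ is
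$C^1$ there. Consider the differential equation
$$
dt/dm=Kt\,\nu(m,t),\qquad t>0,
$$
and let $U(m,t)$ be the value at $m=0$ of the solution through $(m,t)$. Since
$|\nu|\le1$, this is well defined near the origin. It is $C^1$, and
$$
te^{-K|m|}\le U\le te^{K|m|},\qquad U_t>0,\qquad U_m=-Kt\nu\,U_t .
$$

We claim that $U(g^2(p))<U(p)$ if $t\ge\psi(m)/4$ and $p\ne0$. Let $q$ lie on
the segment from $p$ to $p+Y(p)$. By (\ref{Y}) its second coordinate is
$t(1+o(1))$. Since $DY(0)=0$, we have $Y(q)=Y(p)+o(|Y(p)|)$, so
$\nu(q)=\nu(p)+o(1)$. Hence
$$
\frac{DU(q)\,Y(p)}{U_t(q)\,|Y(p)|}
=\frac{Y_2(p)}{|Y(p)|}-Kt\,\big(\nu(p)^2+o(1)\big).
$$
If $\nu(p)^2\ge1/2$ this is negative by (\ref{b}). Otherwise
$|Y_2|/|Y|>1/\sqrt2$, so (\ref{b}) forces $Y_2/|Y|<-1/\sqrt2$, and it is again
negative. The claim follows.

Put $U_0(m)=U(m,\psi(m))$ and $U_0(0)=0$. The derivative
$U_0'=U_t(\psi'-K\psi\nu)$ has the sign of $m$, because
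$\mathrm{sgn}(m)\psi'\ge2K\psi$. If $|t|\le2\psi(m)$ and $p\ne0$, the first
coordinates of $g(p)$ and $g^2(p)$ lie strictly between $0$ and $m$. So at
such points both $g$ and $g^2$ strictly decrease $U_0$.

Define $V=U$ for $t>\psi(m)$ and $V=U_0$ for $t\le\psi(m)$, and let
$$
H_1=\{-\psi/2\le t\le\psi/4\},\qquad H_2=\{t\ge\psi/4\},\qquad H=H_1\cup H_2 .
$$
On $H$ the function $V$ is continuous, and positive except at the origin. For
$j=1,2$ and small $p\in H_j\setminus\{0\}$ we have
\begin{equation}\label{dec}
g^j(p)\in H,\qquad V(g^j(p))<V(p).
\end{equation}
Indeed, for $j=1$ both $p$ and $g(p)$ lie in $\{-\psi/2\le t\le\psi\}$, where
$V=U_0$. For $j=2$ both $p$ and $g^2(p)$ lie in $\{t>0\}$, where
$V=\max(U,U_0)$. If $t\le2\psi$ both functions decrease, and if $t>2\psi$ then
$V=U$ at both points.

Finally, $g$ maps the points outside $H$ into $H$. From there we follow the
orbit in steps of length one or two according to (\ref{dec}). The decrease of
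$V$ gives stability. If the selected points had an accumulation point $q\ne0$,
we could approach it within a single $H_j$, and the convergence of the values
of $V$ would give $V(g^j(q))=V(q)$. This contradicts (\ref{dec}), so the orbit
tends to the origin.
\end{proof}

\begin{theorem}\label{real}
Let $f$ be a $C^2$ map of $\R^N$ satisfying {\rm(E)}. If the eigenvalues of
$Df(0)$ of modulus one are real and simple, then the origin is a sink.
\end{theorem}

\begin{proof}
If $1$ is not an eigenvalue, we take the product of $f$ with $x\mapsto x-x^3$.
If $-1$ is not an eigenvalue, we take the product with $y\mapsto-y+y^3$. It is
enough to treat the resulting map, which we still call $f$. In linear
coordinates $p=(x,y,z)$ it has $Df(0)=\diag(1,-1,B)$ with $\rho(B)<1$, and (E)
for the original map gives
\begin{equation}\label{H}
\det(I-Df)>0\ \text{ if } x\ne0,\qquad \det(I+Df)>0\ \text{ if } y\ne0 .
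\end{equation}

Define functions of $p$ by
$$
\tfrac12(p+f(p))=(m,\beta,u),\qquad \tfrac12(p-f(p))=(\alpha,d,v).
$$
Both $(m,d,v)$ and $(m,d,u)$ are positively oriented $C^2$ coordinates near
the origin. Write $\alpha=\gamma(m,d,v)$ and $\beta=\eta(m,d,u)$. The
differentials of $\gamma$ and $\eta$ vanish at the origin. By (\ref{H}),
$\gamma_m>0$ where $x\ne0$ and $\eta_d>0$ where $y\ne0$. Since
$\partial x/\partial m$ and $\partial y/\partial d$ are close to one,
$\phi(m)=\gamma(m,0,0)$ is strictly increasing and $\eta$ is strictly
increasing in $d$.

From now on we work on a centre manifold $z=h(x,y)$, with coordinates $(m,d)$.
Let $g$ be the restriction of $f$, and let a superscript $+$ denote
composition with $g$. From $x^+=m-\alpha=m^++\alpha^+$ and
$y^+=\beta-d=\beta^++d^+$ we get
\begin{equation}\label{id}
P:=m^+-m=-(\alpha+\alpha^+),\qquad d+d^+=\beta-\beta^+ .
\end{equation}
Moreover $x^{++}-x=2P$, $y^{++}-y=2(\beta^+-\beta)$ and
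$z^{++}-z=2(u^+-u)$. Changing one argument of $h$ or $\eta$ at a time, we find
$$
u^+-u=h_1P+h_2(\beta^+-\beta),\qquad
\beta^+-\beta=\eta_1P+\eta_2(d^+-d)+\eta_3(u^+-u).
$$
The coefficients are averages of first partial derivatives along segments.
They are therefore $C^1$ functions vanishing at the origin, and $\eta_2>0$ if
$d^+\ne d$. Eliminating $u^+-u$ gives
$$
d+d^+=k(d-d^+)-bP,\qquad
k=\frac{\eta_2}{1-\eta_3h_2},\quad b=\frac{\eta_1+\eta_3h_1}{1-\eta_3h_2}.
$$
Let $b_0(m)=b(m,0)$ and $t=d-b_0(m)\alpha$. Then $(m,t)$ are $C^1$ coordinates
in which $Dg(0)=\diag(1,-1)$, and by (\ref{id})
\begin{align}
t+t^+&=k(d-d^+)+(b_0(m)-b)P+(b_0(m)-b_0(m^+))\alpha^+\nonumber\\
&=k(d-d^+)+O\big((|d|+|\alpha^+|)\,|P|\big).\label{key}
\end{align}

We check (\ref{a}). Since $Dh(0)=0$ we have $v=o(|\alpha|+|d|)$, and so
$\alpha=\phi(m)+o(|\alpha|+|d|)$. Also $d=t+o(|\alpha|)$. With
$n=|\phi(m)|+|t|$ this gives $\alpha=\phi(m)+o(n)$ and $d=t+o(n)$. Put
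$\Delta=|P|+|d^+-d|$. The differences $\alpha^+-\alpha$ and $\beta^+-\beta$
are $o(\Delta)$, so (\ref{id}) gives $P=-2\alpha+o(\Delta)$ and
$d^+-d=-2d+o(\Delta)$. Thus $\Delta=O(n)$, and (\ref{a}) follows.

We check (\ref{b}). At a point $p\ne0$ with $|t|\ge|\phi(m)|/8$ we have
$n=O(|t|)$, hence $d-d^+=(2+o(1))t$ and $k>0$. By (\ref{key}),
$$
t^+=-t\,\big(1-(2+o(1))k+O(|P|)\big),\qquad\text{so}\qquad
|t^+|<|t|\,(1+C|P|).
$$
If $t\ge|\phi(m)|/4$ this applies to both $p$ and $g(p)$. With a larger $C$ we
obtain $Y_2=t^{++}-t<Ct(|P|+|P^+|)$. Finally $P+P^+=Y_1$ and
$P^+-P=\alpha-\alpha^{++}=o(|Y|)$, so $|P|+|P^+|=O(|Y|)$. This proves
(\ref{b}). Lemma \ref{lyap} and Theorem \ref{cm} complete the proof.
\end{proof}

\begin{remark}
The theorem is false for $C^1$ maps. Define a planar map $f$ by
$(m+\alpha,\,\beta+d)\mapsto(m-\alpha,\,\beta-d)$, where
$$
\alpha=m^3+md^2-A(d),\qquad \beta=d^3+dm^2+B(m),
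$$
and $A,B$ are $C^1$ and vanish at $0$ with their derivatives. Then
$Df(0)=\diag(1,-1)$. Off the origin $\alpha_m,\beta_d>0$, so
$\det(I\mp Df)>0$ and (E) holds. Let $p_j=(1/j,(-1)^jj^{-3/2})$. The equation
$f(p_{j+1})=p_j$ determines $m_j$ and $d_j$, and prescribes values
$A(d_j)=\frac12j^{-2}+O(j^{-3})$ and $B(m_j)=O(j^{-5/2})$. The gaps
$|d_{j+2}-d_j|$ and $|m_{j+1}-m_j|$ have exact orders $j^{-5/2}$ and $j^{-2}$.
So the difference quotients between neighbouring nodes tend to zero, and
interpolating functions $A,B$ of the required kind exist. Then a backward
orbit tends to the origin, which is therefore unstable.
\end{remark}

We now turn to planar maps with spectrum $\{\lambda,\bar\lambda\}$,
$|\lambda|=1$. Away from resonances the classical normal form gives a correct
version of the determinant test of [4].

\begin{theorem}\label{det}
Let $f$ be a $C^\infty$ planar map with spectrum $\{\lambda,\bar\lambda\}$,
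$|\lambda|=1$. Suppose that $\det Df\le1$ near the origin and that the first
non--zero Taylor term of $1-\det Df$ has degree $2j$. If $\lambda^n\ne1$ for
$1\le n\le2j+2$, then the origin is a sink.
\end{theorem}

\begin{proof}
The only resonant monomials of degree at most $2j+1$ are $z|z|^{2l}$. Hence
there is a local diffeomorphism $\Phi$ such that
$F=\Phi^{-1}\circ f\circ\Phi$ satisfies
$$
|F(z)|=|z|\,(1+a_1|z|^2+\dots+a_j|z|^{2j})+O(|z|^{2j+2}).
$$
If there is a first non--zero $a_l$ and it is negative, the origin is a sink.
Otherwise $|F(z)|\ge|z|-C|z|^{2j+2}$. With $D_r=\Phi(\{|z|\le r\})$, the set
$f(D_r)$ then contains $D_{r-Cr^{2j+2}}$, and so
$$
\int_{D_r}(1-\det Df)=\mathrm{area}\,D_r-\mathrm{area}\,f(D_r)=O(r^{2j+3}).
$$
But the integrand is non--negative with a non--zero term of degree $2j$, so
the integral is at least $cr^{2j+2}$. This is a contradiction.
\end{proof}

At a resonance the missing information is the index. In the next proof we
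combine Bendixson's area argument with rotated vector fields in the sense of
Duff [12].

\begin{theorem}\label{index}
Let $F$ be an analytic planar map with spectrum $\{1,1\}$. Suppose that the
origin is an isolated fixed point and that $\det DF<1$ at all the other nearby
points. Then the origin is locally maximal, and it is a sink if and only if
$i(F)=1$.
\end{theorem}

\begin{proof}
Since $DF(0)$ is unipotent, $F$ is formally the time--one map of a formal
vector field [13, Section 3]. By Borel's lemma there is a $C^\infty$ field $Y$,
vanishing at the origin, whose flow $\varphi_\tau$ makes $F-\varphi_1$ flat
there. Since $|\varphi_1(p)-p|\le C|Y(p)|$, Theorem \ref{loj} gives an integer
$k\ge1$ such that
$$
|Y(p)|\ge c|p|^k,\qquad 1-\det D\varphi_1(p)\ge c|p|^k .
$$
Put $\sigma=\int_0^1\det D\varphi_\tau\,d\tau>0$ and $Z=\sigma Y$. If $\omega$
is the area form, then
$$
(\mathrm{div}\,Z)\,\omega=L_Y(\sigma\omega)
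=\int_0^1\frac{d}{d\tau}\varphi_\tau^*\omega\,d\tau
=(\det D\varphi_1-1)\,\omega .
$$
Let $J$ be the rotation by $\pi/2$. The fields $Z_\pm=Z\pm|p|^{2k}JZ$ have
negative divergence in $D\setminus\{0\}$, for a small disc $D$. Call a
piecewise $C^1$ path in $D\setminus\{0\}$ {\it admissible} if all its
one--sided tangent vectors are combinations of $Z_+$ and $Z_-$ with strictly
positive coefficients.

We claim that no admissible path is closed, and none tends to the origin at
both ends. An admissible path is locally injective, so if it is not injective
it contains a simple closed one. In either case we would obtain a Jordan curve
$\Gamma\subset D$ which is admissible except possibly at the origin. At every
point of $\Gamma\setminus\{0\}$, corners included, the trajectories of $Z_+$
cross $\Gamma$ from right to left and those of $Z_-$ from left to right. So one
of the two fields crosses outwards at all these points. Its backward flow maps
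the interior of $\Gamma$ into itself, because no other trajectory reaches the
origin in finite time. But this backward flow strictly increases area. The
claim is proved.

For small $p\ne0$ consider the arc
$$
\gamma_p(\tau)=\varphi_\tau(p)+\tau\,(F(p)-\varphi_1(p)),\qquad 0\le\tau\le1,
$$
from $p$ to $F(p)$. Along it $|\gamma_p|$ is comparable with $|p|$, and
$\gamma_p'-Y(\gamma_p)=O(|p|^M)$ for every $M$. Hence it is admissible. Let
$(p_n)_{n\in\Z}$ be a non--zero full orbit in a sufficiently small closed
disc. The arcs $\gamma_{p_n}$ form an admissible path. By the claim, $p_n$ has
an accumulation point $q\ne0$ as $n\to\infty$ or as $n\to-\infty$. Choose
$l<n$ with $p_l$ and $p_n$ very close to $q$. Since admissibility is an open
condition, the arc
$$
\gamma_q(\tau)+(1-\tau)(p_n-q)+\tau\,(p_{l+1}-F(q))
$$
from $p_n$ to $p_{l+1}$ is admissible. It closes the path from $p_{l+1}$ to
$p_n$, against the claim. Thus the origin is locally maximal.

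With $A=DF(0)$ we have, as in [14],
$$
F^n(p)-p=(I+A+\dots+A^{n-1}+o(1))\,(F(p)-p).
$$
The limiting matrix has determinant $n^2$, so $i(F^n)=i(F)$ for all $n\ge1$.
The origin is not a source, because $F^{-1}$ increases area. If $i(F)=1$,
Theorem \ref{ly} shows that it is a sink. Conversely, if it is a sink, some
$F^n$ maps a small closed disc into its interior with no other fixed point,
and so $i(F)=i(F^n)=1$.
\end{proof}

To compute the index under condition (E) we need a lemma.

\begin{lemma}\label{inj}
Let $G$ be an analytic planar map with $G(0)=0$. If the eigenvalues of $DG(p)$
have positive real part for small $p\ne0$, then $G$ is injective near the
origin and has local degree one.
\end{lemma}

\begin{proof}
The analytic set $G^{-1}(0)$ has finitely many components in a small closed
disc, and its non--zero points are isolated. So the origin is an isolated
zero. Let $B$ be a small open disc centred at the origin and $U$ the component
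of $G^{-1}(B)$ containing $0$. Then $G:U\setminus\{0\}\to B\setminus\{0\}$ is a
proper local diffeomorphism, hence a connected covering with a finite number
$d$ of sheets. The preimage of a circle centred at $0$ is a regular simple
closed curve $\gamma$, and $G\circ\gamma$ runs $d$ times around the circle.
The homotopy $(1-\tau)\gamma'+\tau DG(\gamma)\gamma'$ never vanishes, so the
tangents of the two curves have the same winding number. By the theorem of
turning tangents $d=1$. Since $\det DG>0$ off the origin, the degree is one.
\end{proof}

\begin{theorem}\label{plane}
Let $f$ be an analytic planar map satisfying {\rm(E)}, with spectrum
$\{\lambda,\bar\lambda\}$, $|\lambda|=1$. If $\lambda=\pm1$, or if $\lambda$ is
not a root of unity, then the origin is a sink. If $\lambda$ is a root of unity
of order $q\ge3$, then the origin is a sink if and only if it is an isolated
fixed point of $f^q$ and $i(f^q)=1$.
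\end{theorem}

\begin{proof}
By (E) we have $0<\det Df<1$ off the origin, and the same holds for each
iterate near the origin. If $\lambda$ is not a root of unity, Theorem
\ref{det} applies, because $1-\det Df$ is analytic and non--zero. The last
statement follows from Theorem \ref{index} for $f^q$.

If $\lambda=1$, Lemma \ref{inj} for $\id-f$ shows that the origin is an
isolated fixed point of index one, and Theorem \ref{index} applies.

If $\lambda=-1$, we apply Lemma \ref{inj} to $G=\id+f$. For $0\le\tau\le1$ the
matrix $I-\tau Df(0)$ is invertible. So $p\ne\tau f(p)$, and hence
$G(p)-G(\tau f(p))\ne0$, for all small $p\ne0$. This is a homotopy from $G(p)$
to $G(p)-G(f(p))=p-f^2(p)$. Thus the origin is an isolated fixed point of $f^2$
of index one. By Theorem \ref{index} it is a sink for $f^2$, and so for $f$.
\end{proof}

\section{Three families of special functions: the counterexamples}

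We now show that Theorems \ref{real} and \ref{plane} leave out no case. The
first family consists of harmonic polynomials.

\begin{theorem}\label{harm}
Let $\lambda$ be a root of unity of order $q\ge3$. The map
$f(z)=\lambda(z+\bar z^{\,q-1})$ of $\C$ satisfies {\rm(E)}, and the origin is
neither stable nor an attractor.
\end{theorem}

\begin{proof}
We have $\det Df=1-(q-1)^2|z|^{2q-4}$. Near the origin the eigenvalues are not
real, so their modulus is $\sqrt{\det Df}$ and (E) holds. For $r>0$ we have
$f(\lambda^jr)=\lambda^{j+1}(r+r^{q-1})$, so the orbit of $r$ tends to
infinity.
\end{proof}

These maps contradict Theorems 3.3 and 3.6 of [4] as stated. The second family
shows that analyticity is needed in Theorem \ref{plane}.

\begin{theorem}\label{smooth}
For every $\lambda=e^{i\theta}$ there is a $C^\infty$ planar map with spectrum
$\{\lambda,\bar\lambda\}$ which satisfies {\rm(E)} and has non--zero periodic
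orbits in every neighbourhood of the origin.
\end{theorem}

\begin{proof}
Write $z=\sqrt s\,e^{i\varphi}$. Put $q_n=8^n$ and choose
$s_n\in[2\pi/q_n,4\pi/q_n)$ with $q_n(\theta+s_n)\in2\pi\Z$. Let $\chi$ be
smooth, supported in $(1/2,2)$ and equal to one near $1$. The terms of
$$
K(s,\varphi)=\sum_{n\ge1}\chi(s/s_n)\,e^{-1/s_n}\,q_n^{-1}\sin(q_n\varphi)
$$
have disjoint supports. The vector field $\dot s=-e^{-1/s}+K_\varphi$,
$\dot\varphi=-K_s$ is smooth and flat at the origin. It has divergence
$-s^{-2}e^{-1/s}$ and vanishes on the finite sets
$P_n=\{s=s_n,\ q_n\varphi\in2\pi\Z\}$. Let $h$ be its time--one map,
$T(z)=e^{i(\theta+s)}z$ and $f=T\circ h$. Then $f$ permutes each $P_n$.

Since $\det DT=1$, we have $\det Df<1$ off the origin. From
$\tr DT=2\cos(\theta+s)-2s\sin(\theta+s)$ we get $(\tr DT)^2-4\le-cs^2$, also
when $\lambda=\pm1$. As $f-T$ is flat, the eigenvalues of $Df$ are not real
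for small $s>0$. Hence (E) holds.
\end{proof}

For $N\ge3$ we first show how to perturb an example and how to add dimensions
to it.

\begin{lemma}\label{ext}
Let $g$ be an analytic map satisfying {\rm(E)}.

{\rm(i)} Every analytic map which agrees with $g$ to sufficiently high order at
the origin satisfies {\rm(E)}.

{\rm(ii)} Let $B$ be a real square matrix with Euclidean operator norm
$\|B\|\le1$. For large $L$ the following map satisfies {\rm(E)}:
$$
f(p,v)=\big((1-|v|^2)\,g(p),\ (1-|v|^2-|p|^{2L})\,Bv\big).
$$
\end{lemma}

\begin{proof}
We apply Theorem \ref{loj} to $\det(I-\eta Dg(p))$, $|\eta|\le1$. By Cramer's
rule,
$$
\|(\zeta-Dg(p))^{-1}\|\le C|p|^{-k}\qquad\text{for all }|\zeta|\ge1 .
$$
So $\zeta-Dg(p)$ remains invertible under perturbations of size $o(|p|^k)$,
which proves (i).

In (ii) the diagonal blocks of $Df$ are $A_1=(1-|v|^2)Dg(p)$ and a matrix
$A_2$ with $\|A_2\|\le1-|v|^2-|p|^{2L}$. The other two blocks are $O(|p||v|)$
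and $O(|p|^{2L-1}|v|)$. If exactly one of $p,v$ is zero, these two blocks
vanish and $\rho(Df)<1$. If neither is zero and $|\zeta|\ge1$, then
$\|(\zeta-A_1)^{-1}\|=O(|p|^{-k})$ and $\|(\zeta-A_2)^{-1}\|\le|v|^{-2}$. The
product of the four bounds is $O(|p|^{2L-k})$. For $2L>k$ it is less than one
near the origin, so $\zeta-Df$ is invertible by Schur's formula.
\end{proof}

The third family rotates about an axis by an angle which depends on the
height. The vector fields of [7] have the same geometry, with a hyperbolic sink
at the origin.

\begin{definition}
Let $\lambda=e^{i\theta}$ and $|\mu|\le1$. Let $u\in\C$, and let $w\in\R$ if
$\mu$ is real, $w\in\C=\R^2$ otherwise. For a real linear form $\ell$ put
$$
s=|u|^2,\quad y=w-s,\quad r^2=s^2+|y|^2,\quad
a=1-|y|^{72},\quad \omega=s^3+s^6\ell(w),
$$
$$
f_{\lambda,\mu}(u,w)=\big(a\,e^{i(\theta+\omega)}u,\ W\big),\qquad
W=s+\mu(1-r^2)y .
$$
\end{definition}

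This is an analytic map of $\R^3$ with spectrum $\{\lambda,\bar\lambda,\mu\}$,
or of $\R^4$ with spectrum $\{\lambda,\bar\lambda,\mu,\bar\mu\}$.

\begin{lemma}\label{fam}
The form $\ell$ can be chosen so that $f_{\lambda,\mu}$ satisfies {\rm(E)}.
\end{lemma}

\begin{proof}
We regard $a,\omega,W$ as functions of $(s,w)$ and put $\Omega=\theta+\omega$.
Let $M$ be the real matrix of multiplication by $\mu$, and $e$ the real vector
corresponding to $w=1$. Then
$$
D:=W_w=M(I-S),\qquad S=r^2I+2yy^T,\qquad W_s=e-De-2sMy .
$$
In particular $\|D\|\le1-r^2$. Where $u=0$ and $w\ne0$, the Jacobian is block
diagonal and $a<1$, so its spectral radius is less than one.

By rotational symmetry it remains to consider $u=\sqrt s>0$. Suppose that,
along a sequence of such points tending to the origin, the Jacobian has an
eigenvalue $\zeta$ with $|\zeta|\ge1$. Then $\|(\zeta-D)^{-1}\|\le r^{-2}$. In
the complexified tangent space put
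$$
v=(\zeta-D)^{-1}W_s,\qquad \alpha=2s(a_s+a_wv)/a,\qquad
\beta=2s(\omega_s+\omega_wv).
$$
An eigenvector satisfies $\delta w=v\,\delta s$. Eliminating $\delta w$, we see
that $\xi=\zeta/a$ is an eigenvalue of
$$
\begin{pmatrix}\cos\Omega&-\sin\Omega\\ \sin\Omega&\cos\Omega\end{pmatrix}
\begin{pmatrix}1+\alpha&0\\ \beta&1\end{pmatrix},
$$
that is,
\begin{equation}\label{char}
\xi+\xi^{-1}-2\cos\Omega+\beta\sin\Omega+\alpha\,(\xi^{-1}-\cos\Omega)=0 .
\end{equation}
Here $\alpha=O(s|y|^{69})$ and $\beta=6s^3+O(s^5)$. Hence
$\xi+\xi^{-1}=2\cos\theta+O(r^3)$. Replacing $\zeta$ by $\bar\zeta$ if
necessary, we have $\zeta\to\lambda$, and $\zeta=\lambda+O(r^3)$ if $\lambda$
is not real. Put $\varepsilon=|y|^{72}+s^{12}$ and note that
\begin{equation}\label{small}
s|y|^{67}\le\varepsilon^{73/72}=o(\varepsilon).
\end{equation}
Passing to a subsequence, we have one of two cases.

{\it Case 1: $\zeta$ is real.} Then $\lambda=\pm1$, the number $t=\lambda\xi$
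is at least $1/a$, and (\ref{char}) becomes
$$
(t-1)^2/t+2(1-\cos\omega)+\beta\sin\omega+\alpha\,(t^{-1}-\cos\omega)=0 .
$$
Let $\delta=t-1+\omega$, so that $\delta\ge\varepsilon$. The first two terms
add up to at least $c\delta^2$ and the third is positive. The last is
$o(\delta^2)$ by (\ref{small}). This is impossible.

{\it Case 2: $\zeta$ is not real.} Let $Q=(\zeta-D)(\bar\zeta-D)$ and
$b=Q^{-1}W_s$. This real vector satisfies $\im v=-b\im\zeta$ and
$b=O(r^{-4})$. We divide the imaginary part of (\ref{char}) by $\im\xi$ and
obtain
\begin{equation}\label{imag}
1-|\xi|^{-2}-2as^7\,\ell(b)\sin\Omega=O(s|y|^{67}).
\end{equation}
We claim that $b=\tau(e_0+o(1))$, where $\tau\ge cr^2$ is a scalar and
$e_0\ne0$ depends only on $\lambda$ and $\mu$.

If $\mu$ is real, then $0<Q=|\zeta-D|^2<5$. For $\mu\ne1$ we have
$W_s\to1-\mu>0$, and for $\mu=1$ we have $W_s=s^2-2sy+3y^2\ge r^2/2$. So the
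claim holds with $e_0=1$.

If $\mu$ is not real and differs from $\lambda,\bar\lambda$, then $b$ tends to
the non--zero vector $(M^2-2\cos\theta\,M+I)^{-1}(I-M)e$.

If $\mu$ is not real and equals $\lambda$ or $\bar\lambda$, put
$\sigma=\tr S$, so that $2r^2\le\sigma\le4r^2$. Then
$\tr D=(2-\sigma)\cos\theta$ and $\det D=1-\sigma+O(r^4)$. By the
Cayley--Hamilton theorem,
$$
Q=(\tr D-2\re\zeta)D+(|\zeta|^2-\det D)I=\sigma\,(I-\cos\theta\,M+o(1)).
$$
The claim holds with $\tau=1/\sigma$ and $e_0=(I-\cos\theta\,M)^{-1}(I-M)e$.

Now $|\sin\Omega|\ge s^3/2$, and the sign of $\sin\Omega$ depends only on
$\theta$. We choose $\ell$ so that $\ell(e_0)$ has the opposite sign. Since
$1-|\xi|^{-2}\ge1-a^2\ge|y|^{72}$, the left side of (\ref{imag}) is at least
$|y|^{72}+cs^{12}$. This contradicts (\ref{small}).
\end{proof}

\begin{theorem}\label{high}
Let $N\ge3$, and let $\Sigma$ be a critical spectrum containing a number of
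modulus one which is non--real or multiple. There is a polynomial map with
spectrum $\Sigma$ which satisfies {\rm(E)} and for which the origin is neither
stable nor an attractor.
\end{theorem}

\begin{proof}
The list contains a pair $\lambda,\bar\lambda$ of modulus one, counted twice if
$\lambda=\pm1$. It also contains a further real number $\mu$ or a further
non--real pair $\mu,\bar\mu$. Take $f_{\lambda,\mu}$ as in Lemma \ref{fam} and
put
$$
E(t)=(1+t^{2n})\sum_{j=0}^{2n}\frac{(it)^j}{j!},\qquad
g(u,w)=\big(\lambda aE(\omega)u,\ W+s(|E(\omega)|^2-1)\big).
$$
The map $g$ is polynomial, and for large $n$ it satisfies (E) by Lemma
\ref{ext}(i). The surface $w=s$ is invariant, and on it $s$ is mapped to
$s|E(\omega)|^2$, a polynomial in $s$. Since $|E(t)|=1+t^{2n}+O(t^{2n+1})$,
this polynomial exceeds $s$ on some interval $(0,s_0]$. Every orbit starting in
this interval leaves it, so the origin is unstable. An orbit on the surface
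can tend to the origin only by landing on it, which happens for at most
countably many initial values of $s$. So the origin is not an attractor.

If other eigenvalues remain, let $B$ be a real normal matrix with those
eigenvalues and apply Lemma \ref{ext}(ii). The resulting polynomial map has
spectrum $\Sigma$ and restricts to $g$ on the invariant subspace $v=0$.
\end{proof}

We can now state the full classification.

\begin{theorem}\label{main}
Let $\Sigma$ be a critical spectrum in dimension $N\ge1$. Consider the maps
with spectrum $\Sigma$ which satisfy {\rm(E)}.

{\rm(i)} If the elements of $\Sigma$ of modulus one are real and simple, the
origin is a sink for every such map of class $C^2$.

{\rm(ii)} If $N=2$ and $\Sigma=\{\lambda,\bar\lambda\}$, where $\lambda=\pm1$
or $\lambda$ is not a root of unity, the origin is a sink for every such
analytic map. It fails to be an attractor for some such $C^\infty$ map.

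{\rm(iii)} In all the other cases there is such a polynomial map for which the
origin is neither stable nor an attractor.
\end{theorem}

\begin{proof}
Part (i) is Theorem \ref{real}. Part (ii) follows from Theorems \ref{plane}
and \ref{smooth}. The remaining spectra are covered by Theorem \ref{harm} if
$N=2$ and by Theorem \ref{high} if $N\ge3$.
\end{proof}

\section{An application: the $n$--polypous}

With $z=x+iy$, the $n$--polypous of [4] is the map
$$
f_\theta(z)=e^{-i\theta}z-\tfrac13(1-i)(x^3+iy^3).
$$
Theorem 4.2 of [4] asserts that the origin is an attractor for
$-\pi/4<\theta<3\pi/4$, $\theta\ne0$. It is deduced there from the determinant
test, which by Theorem \ref{harm} is not valid in general at the angles
$2\pi/n$, $n\ge3$. The assertion is nevertheless true, and all the other angles
can be decided as well.

\begin{theorem}
The origin is a sink for $f_\theta$ if $\cos\theta+\sin\theta>0$, and a source
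if $\cos\theta+\sin\theta\le0$.
\end{theorem}

\begin{proof}
Put $\lambda=e^{-i\theta}$ and $\kappa=(1-i)e^{i\theta}/12$, so that
$12\re\kappa=\cos\theta+\sin\theta$. Since
$4(x^3+iy^3)=3z|z|^2+\bar z^3$, we have
$f_\theta=\lambda(z-3\kappa z|z|^2-\kappa\bar z^3)$ and
$$
|f_\theta|^2-|z|^2=-6\re\kappa\,|z|^4-2\re(\kappa\bar z^4)+O(|z|^6).
$$
Suppose $\re\kappa\ne0$. If $\lambda^4=1$, then $|\kappa|=\sqrt2\,|\re\kappa|$
and the first term dominates. If $\lambda^4\ne1$, a substitution
$z\mapsto z+b\bar z^3$ removes the second term and leaves the first unchanged.
So the origin is a sink for $\re\kappa>0$ and a source for $\re\kappa<0$.

If $\re\kappa=0$, then $\lambda$ has order $8$ and $\det Df_\theta=1+2x^2y^2$.
Theorem \ref{det} applies to $f_\theta^{-1}$ with $j=2$, so the origin is a
source.
\end{proof}

\section{Conclusions}

We have determined all the spectra for which the eigenvalues of the Jacobian at
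nearby points guarantee that a non--hyperbolic fixed point is a sink. For
smooth maps the eigenvalues of modulus one must be real and simple, and then
two continuous derivatives suffice. Analyticity enlarges the list only in the
plane, where the sole exceptions are the non--real roots of unity. In those
cases the index of one iterate decides the question.

The positive results allow any Jordan form, while the counterexamples have
linear part diagonalizable over $\C$. The stability results are local and give
no estimate of the basin of attraction.

\section*{References}

\parindent=0pt
\parskip=4pt

[1] F. M. Dannan, S. N. Elaydi and V. Ponomarenko, {\it Stability of hyperbolic
and nonhyperbolic fixed points of one--dimensional maps}, J. Difference Equ.
Appl. {\bf 9}, 449 (2003)

[2] A. Cima, A. Gasull and V. Ma\~nosa, {\it Parrondo's dynamic paradox for the
stability of non--hyperbolic fixed points}, Discrete Contin. Dyn. Syst.
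{\bf 38}, 889 (2018)

[3] F. Dumortier, P. R. Rodrigues and R. Roussarie, {\it Germs of
Diffeomorphisms in the Plane}, Lecture Notes in Math. 902 (Springer, Berlin,
1981)

[4] M. Morandi Cecchi and L. Salasnich, {\it Non--hyperbolic dynamics: a family
of special functions}, arXiv:chao-dyn/9607002 (1996)

[5] A. Cima, A. Gasull and F. Ma\~nosas, {\it The discrete Markus--Yamabe
problem}, Nonlinear Anal. {\bf 35}, 343 (1999)

[6] B. Pires and R. Rabanal, {\it Vector fields whose linearisation is Hurwitz
almost everywhere}, arXiv:1102.0190 (2011)

[7] \'A. Casta\~neda and S. Rebollo--Perdomo, {\it A family of Hurwitz
polynomial vector fields in $\R^3$ having non--constant periodic orbits},
arXiv:2610.09176 (2026)

[8] R. Ortega, {\it Topological degree and stability of periodic solutions for
certain differential equations}, J. London Math. Soc. {\bf 42}, 505 (1990)

[9] J. Carr, {\it Applications of Centre Manifold Theory} (Springer, New York,
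1981)

[10] E. Bierstone and P. D. Milman, {\it Semianalytic and subanalytic sets},
Publ. Math. IH\'ES {\bf 67}, 5 (1988)

[11] P. Le Calvez and J.--C. Yoccoz, {\it Un th\'eor\`eme d'indice pour les
hom\'eomorphismes du plan au voisinage d'un point fixe}, Ann. of Math.
{\bf 146}, 241 (1997)

[12] G. F. D. Duff, {\it Limit--cycles and rotated vector fields}, Ann. of
Math. {\bf 57}, 15 (1953)

[13] Yu. Ilyashenko and S. Yakovenko, {\it Lectures on Analytic Differential
Equations} (AMS, Providence, 2008)

[14] M. Shub and D. Sullivan, {\it A remark on the Lefschetz fixed point
formula for differentiable maps}, Topology {\bf 13}, 189 (1974)

\end{document}
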